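\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Div}{div}

\title[Regularity and rigidity of the unstable bundle]{An elementary approach to the microlocal regularity and rigidity of the unstable bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using paradifferential calculus and radial estimates, Guillarmou and de Poyferr\'e described the wave-front set of the unstable bundle of an Anosov flow, its Sobolev regularity, and a Sobolev threshold above which it is smooth. We prove these results with the chain rule, integration by parts and Plancherel's formula. The wave-front set comes from non-stationary phase on the manifold of orbit segments, and both thresholds come from a single inequality for a mollification of the bundle. No pseudo-differential operators and no invariant foliations are used. Two exponents in the original statements need a correction, as we show by examples.
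\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\varphi_t$ is an Anosov flow on a closed manifold $M$ of dimension $d$. Its generator $X$ is smooth, except in Section \ref{sec:finite}. Thus there is a continuous invariant splitting $TM=\R X\oplus E_u\oplus E_s$ and there are $C,\nu>0$ with
\begin{equation}\label{anosov}
\|d\varphi_{-t}|_{E_u}\|+\|d\varphi_t|_{E_s}\|\leq Ce^{-\nu t},\qquad t\geq 0.
\end{equation}
We write $E_{u0}=E_u\oplus\R X$ and $E_{s0}=E_s\oplus \R X$, and $E_u^*\subset T^*M$ denotes the annihilator of $E_{u0}$.

In the H\"older scale, the regularity of these bundles is governed by two thresholds. Regularity below the first one is automatic, by Hirsch--Pugh--Shub \cite{HPS} and Hasselblatt \cite{Ha94}. Regularity above the second one forces smoothness, by Hurder--Katok \cite{HK} and Hasselblatt \cite{Ha92}. Such questions were taken up in Sobolev spaces by de la Llave \cite{dlL}. Guillarmou and de Poyferr\'e \cite[Theorems 1 and 2]{GdP} then obtained the inclusion
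\[\WF(E_u)\subset E_u^*\]
and explicit thresholds in the scale $H^s$. For instance, if a $3$-dimensional Anosov flow preserves a smooth volume and $E_u\in H^s$ for some $s>2$, then $E_u$ is smooth. Their proof paralinearizes a Riccati equation. It relies on the $S_{1,1}$ calculus, the sharp G\aa rding inequality, Bony's propagation of singularities, and paradifferential versions of the radial source and sink estimates.

The purpose of this note is to give a direct proof. Theorem \ref{main} contains the wave-front set inclusion and both thresholds, in every dimension and without an invariant volume. The statements of \cite{GdP} are read off from it in Corollaries \ref{dim3} and \ref{dimd}, and non-smooth flows are treated in Theorem \ref{finite}. The only dynamical input is \eqref{anosov}.

The proof has two parts. Up to an error $2^{-n}$, the space $E_u(x)$ is a function of $n$ points of the past orbit of $x$. Its derivatives in $x$ grow exponentially with $n$, but they are bounded if the $n$ points are regarded as independent variables. We therefore write the Fourier transform of $E_u$ as an integral over the manifold of orbit segments, and integrate by parts there. At frequency $\lambda$, each step gains $\lambda^{-1}$ and costs a power of $n$, and we may take $n\approx(\log\lambda)^2$. This gives the wave-front set. For the thresholds, we use that a mollification of $E_u$ is, up to a constant, its best smooth approximation at a given scale. Transporting it by $\varphi_t$ gives a competitor, which cannot be much better. This constrains the critical Sobolev exponent of $E_u$, from below as $t\to-\infty$ and from above as $t\to+\infty$.

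There is another known route to wave-front set bounds of this kind, namely integration by parts along the weak unstable leaves; see Rauch--Taylor \cite{RT}, Fisher--Kalinin--Spatzier \cite[Section 8]{FKS} and Guedes Bonthonneau--Guillarmou--Weich \cite[Lemma 1.9]{GBGW}. It requires the unstable manifold theorem, absolute continuity, and the leafwise smoothness of the conditional densities \cite{LMM,GBGW}. Proposition \ref{wf} needs none of the three. For linear transport equations, smoothness above a threshold has been proved by Guedes Bonthonneau--Lefeuvre \cite{GBL}, who recover \cite{Ha92} from a source estimate in H\"older spaces, and by Lefeuvre--Potrie \cite{LP}, who build a leafwise pseudo-differential calculus.

Several of our devices are borrowed. The graph transform is that of \cite{HPS}. The vector field used to integrate by parts is a deterministic version of Malliavin's \cite{Ma}, and the bound behind it is linear shadowing, as in the least squares method \cite{Wa}. The optimality of mollifiers is the usual description of Peetre's $K$-functional \cite{BL}, whose use for non-linear maps is classical \cite{Ta}. The regularized weight in Section \ref{sec:main} imitates the proofs of radial estimates \cite[Appendix E]{DZ}, and we work at one large time as in \cite{GBL}.

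Two assertions of \cite{GdP}, which we quote from the arXiv version, have counterexamples, and we prove corrected forms of them. First, the exponent $(\nu_u^{\min}+\nu_s^{\min})/\nu_s^{\max}$ in part 1) of their Theorem 2 holds for $E_{u0}$, and for $E_u$ when $E_u\oplus E_s$ is smooth. It fails for $E_u$ in general (Remark \ref{ex1}), where we obtain $\nu_u^{\min}/\nu_s^{\max}$. Second, when $X\in C^\beta$, the regularity one can reach is $\beta-1$ rather than $\beta$ (Remark \ref{ex2}). The results of \cite{GdP} on Ruelle resonances are not considered here.

\section{Graph transform, orbit segments and mollifiers}

We embed $M$ in some $\R^N$ and use the induced metric and volume $dx$. The strong and weak bundles are treated together: let
\[(E,E')=(E_u,E_{s0})\qquad\textrm{or}\qquad (E,E')=(E_{u0},E_s).\]
Let $\Mat$ be the Euclidean space of $N\times N$ matrices and $u(x)\in\Mat$ the orthogonal projector onto $E(x)$. The regularity and the wave-front set of $E$ are by definition those of $u$.

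\subsection{The graph transform}
For $t\in\R$, set
\[\ell_t(x)=\|d\varphi_t|_{E_u(x)}\|\,\|(d\varphi_t|_{E'(x)})^{-1}\|.\]

\begin{lemm}\label{graph}
There is $C_0>0$ and, for each $t\in\R$, a map $G_t\in C_c^\infty(M\times\Mat;\Mat)$ such that
\[u(x)=G_t\big(x,u(\varphi_tx)\big),\qquad \big\|\pl_UG_t\big(x,u(\varphi_tx)\big)\big\|\leq C_0\,\ell_t(x),\]
where $\pl_U$ is the differential in the second variable.
\end{lemm}
\begin{proof}
Let $\mc{G}_x$ be the set of subspaces of $T_xM$ which have the dimension of $E$, and which contain $X(x)$ if $E=E_{u0}$. Through orthogonal projectors, it is a compact submanifold of $\Mat$ depending smoothly on $x$. For $U$ close to $\mc{G}_{\varphi_tx}$, define $G_t(x,U)$ by applying $d\varphi_t(x)^{-1}$ to the point of $\mc{G}_{\varphi_tx}$ nearest to $U$. Extend $G_t$ with a cutoff.

The elements of $\mc{G}_x$ close to $E(x)$ are the graphs of the small linear maps $B:E_u(x)\to E'(x)$, with $\R X$ added if $E=E_{u0}$. At $B=0$, the differential of this chart and its inverse are bounded uniformly in $x$. In these charts $d\varphi_t^{-1}$ acts by the linear map $B\mapsto d\varphi_t^{-1}B\,d\varphi_t$, whose norm is at most $\ell_t(x)$.
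\end{proof}

By \eqref{anosov}, $\ell_t\to0$ uniformly as $t\to-\infty$. We fix $T,\eps_0>0$ such that
\begin{equation}\label{contract}
\|\pl_UG_{-T}(x,U)\|\leq \tfrac12\qquad\textrm{if }|U-u(\varphi_{-T}x)|\leq\eps_0.
\end{equation}
If $L>1$ is a Lipschitz constant for $\varphi_{-T}$, the modulus of continuity of $u$ then satisfies $\omega(\delta)\leq\frac12\omega(L\delta)+C\delta$ for small $\delta$. Hence $u\in C^\gamma$ for any $\gamma\in(0,1)$ with $L^\gamma<2$. We fix such a $\gamma$.

\begin{rem}\label{param}
We shall use nothing about $u$ besides its continuity and Lemma \ref{graph}. Suppose that $u'=\Psi(x,u)$ and $u=\Psi'(x,u')$ with $\Psi,\Psi'$ smooth. Then the lemma holds for $u'$, with the map $\Psi(x,G_t(x,\Psi'(\varphi_tx,U)))$, suitably cut off. So our results apply to any such parametrization of $E$, in particular to the sections $U_-$ and $\hat U$ of \cite{GdP}. If $E_u\oplus E_s$ is smooth, then $E_u=E_{u0}\cap(E_u\oplus E_s)$ is a parametrization of $E_{u0}$ in this sense.
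\end{rem}

\subsection{Non-stationary phase on orbit segments}

\begin{prop}\label{wf}
For every $\Psi\in C^\infty(M\times\Mat)$, the wave-front set of $x\mapsto\Psi(x,u(x))$ is contained in $E_u^*$.
\end{prop}
\begin{proof}
Let $\psi\in C^\infty(M;\R)$ satisfy $d\psi\notin E_u^*$ at every point of a compact set $M_0$, and let $\Psi$ be supported over a compact subset of the interior of $M_0$. We show that, as $\lambda\to+\infty$,
\[I(\lambda):=\int_Me^{-i\lambda\psi(x)}\Psi(x,u(x))\,dx=\mc{O}(\lambda^{-\infty}),\]
locally uniformly in $\psi$. The proposition follows by taking $\psi$ linear in a chart.

\emph{Step 1: lifting the integral.} Let $p:\mc{N}\to M$ be the projection of a thin tubular neighborhood of $M$ in $\R^N$. Functions on $M$ are extended to $\mc{N}$ by composition with $p$. Put $f=\varphi_T\circ p$. For $n\geq2$, define on $\mc{N}^{n+1}$
\[F(x_0,\dots,x_n)=\big(x_{j-1}-f(x_j)\big)_{1\leq j\leq n},\qquad J=\prod_{j=1}^n|\det d\varphi_T(px_j)|.\]
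The manifold of orbit segments $\Sigma=\{F=0\}$ is parametrized by $y=x_n\in\mc{N}$. On it, $x_0,\dots,x_{n-1}$ lie in $M$, $x_0=\varphi_{nT}(py)$ and $J=|\det d\varphi_{nT}(py)|$. Set
\[\langle b\rangle=\int_{\Sigma}b\,J\,dy,\]
and choose $\rho\in C_c^\infty(\mc{N})$ with $p_*(\rho\,dy)=dx$. By the change of variables formula,
\begin{equation}\label{push}
(x_0)_*(\rho J\,dy)=dx,\qquad (x_0)_*(J\,dy)\leq C\,dx,
\end{equation}
with $C$ independent of $n$. We regard $\psi$ as the function $\psi(x_0)$ on $\mc{N}^{n+1}$.

A function, vector or matrix depending on $n$ is called \emph{tame} if it is smooth near $\Sigma_0:=\Sigma\cap\{x_0\in M_0\}$ in $\mc{N}^{n+1}$ and if, for each $k\geq0$, the partial derivatives of order $k$ of its entries are $\mc{O}(n^{C_k})$ on $\Sigma_0$. Since there are $\mc{O}(n)$ variables, tameness is preserved by matrix products and divergences. It is preserved by inversion if the inverse is $\mc{O}(n^C)$ on $\Sigma_0$. Clearly $F$, $\psi$ and $\log J$ are tame.

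\emph{Step 2: a tame amplitude.} Choose $u^0\in C^\infty(M;\Mat)$ with $|u^0-u|<\eps_0$, and define
\[U_n=u^0(x_n),\qquad U_j=G_{-T}(x_j,U_{j+1})\quad(0\leq j<n).\]
By \eqref{contract}, $|U_j-u(x_j)|\leq2^{j-n}\eps_0$ on $\Sigma$. If $\pl^k$ is a partial derivative of order $k\geq1$, then
\begin{equation}\label{recursion}
\pl^kU_j=\pl_UG_{-T}(x_j,U_{j+1})\,\pl^kU_{j+1}+Q_j,
\end{equation}
where $Q_j$ is bounded in terms of $k$ and of the partial derivatives of $U_{j+1}$ of order less than $k$. By \eqref{contract} and induction on $k$, we get $|\pl^kU_j|\leq C_k$ on $\Sigma$ for all $j$ and $n$. So $b_0=\Psi(x_0,U_0)\rho(x_n)$ is tame, and \eqref{push} gives
\begin{equation}\label{lifted}
I(\lambda)=\langle e^{-i\lambda\psi}b_0\rangle+\mc{O}(2^{-n}).
\end{equation}

\emph{Step 3: a tame vector field.} The differential $D=dF$ is given by $(Dv)_j=v_{j-1}-df(x_j)v_j$, and is onto everywhere. We claim that on $\Sigma$ it has a right inverse of norm $\mc{O}(n)$. Given $j$ and $w\in\R^N$, write $w=w'+w''$ with $w'\in E_u$ and $w''\in E_{s0}\oplus(TM)^\perp$ at the point $x_{j-1}$. Put
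\[v_i=df^{\,j-1-i}w''\quad(i<j),\qquad v_i=-d\varphi_{(j-1-i)T}\,w'\quad(i\geq j),\]
and replace $v_n$ by its shortest preimage under $dp(x_n)$. Then $Dv$ equals $w$ in position $j$ and $0$ elsewhere, and $|v_i|\leq C|w|$ for all $i$ by \eqref{anosov}. This proves the claim. Therefore $\|(DD^*)^{-1}\|=\mc{O}(n^2)$ on $\Sigma$, and the orthogonal projector onto $\ker D$,
\[P=1-D^*(DD^*)^{-1}D,\]
is tame.

On $\Sigma_0$ there is a unit vector $v_0\in E_{u0}(x_0)$ with $d\psi(v_0)\geq c$, for a uniform $c>0$. The vectors $v_i=d\varphi_{-iT}v_0$, with $v_n$ lifted as above, are bounded and form an element of $\ker D$. Hence $|P\nabla\psi|\geq c'n^{-1/2}$ on $\Sigma_0$ for some $c'>0$, and
\[Z=\frac{P\nabla\psi}{|P\nabla\psi|^2}\]
is a tame vector field with $ZF=0$ and $Z\psi=1$.

\emph{Step 4: integration by parts.} The change of variables $(x_0,\dots,x_n)\mapsto(F,y)$ is triangular with Jacobian $1$, so it preserves divergences. In the new variables $Z$ has only $y$-components. Thus $\int_\Sigma\Div(e^{-i\lambda\psi}JbZ)\,dy=0$ if $b$ is smooth near $\Sigma$ and supported in the support of $b_0$. This says that
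\[\langle e^{-i\lambda\psi}b\rangle=\frac1{i\lambda}\langle e^{-i\lambda\psi}\mc{L}b\rangle,\qquad \mc{L}b=Zb+(\Div Z+Z\log J)\,b.\]
Each $\mc{L}^kb_0$ is tame, so \eqref{lifted} and \eqref{push} give $|I(\lambda)|\leq C2^{-n}+C_kn^{C_k}\lambda^{-k}$ for all $k$. We conclude by taking $n=\lceil(\log\lambda)^2\rceil$.
\end{proof}

\subsection{Mollifiers}
Fix an integer $m\geq1$, a finite partition of unity $(\chi_i)$ subordinate to charts, and $q\in C_c^\infty(\R^d;\R)$ with small support and $\hat q(\xi)=1+\mc{O}(|\xi|^m)$. Let $q_h=h^{-d}q(\cdot/h)$ and
\[\tilde u(\cdot,h)=\sum_iq_h*(\chi_iu),\qquad 0<h\leq1,\]
each convolution being taken in its own chart. We measure how well $v\in C^\infty(M;\Mat)$ approximates $u$ at scale $h$ by the function
\[e_h[v]=|u-v|+h^m\sum_{k\leq m}|\nabla^kv|,\]
where $\nabla^k$ is the symmetrized covariant derivative on $M$. Finally, set
\[e(\cdot,h)=e_h[\tilde u(\cdot,h)],\qquad K(h)=\|e(\cdot,h)\|_{L^2(M)}.\]

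\begin{lemm}\label{moll}
Let $\pl^k$ be a partial derivative of order $k\geq1$ in the variables $(x,h)$. Then:\\
1) $|u-\tilde u|+|h^k\pl^k\tilde u|=\mc{O}(h^\gamma)$.\\
2) If $u\in H^\sigma$ with $0\leq\sigma\leq m$, then $K(h)=\mc{O}(h^\sigma)$, and $\|h^k\pl^k\tilde u(\cdot,h)\|_{L^2}=\mc{O}(h^\sigma)$ for $k\geq\sigma$.\\
3) $K(h)\leq C\|e_h[v]\|_{L^2}$ for all $h$ and all smooth $v$.\\
4) If $s>0$ and $\int_0^1h^{-2s}K(h)^2\,\frac{dh}h<\infty$, then $u\in H^s$.
\end{lemm}
\begin{proof}
On $\R^d$ we have $h^k\pl^k(q_h*w)=q'_h*w$ for some $q'\in C_c^\infty$ with $\widehat{q'}(\xi)=\mc{O}(|\xi|^k)$. Since $u\in C^\gamma$, this gives 1). Plancherel's formula gives the second bound in 2), as well as
\[\|w-q_h*w\|_{L^2}+h^m\|q_h*w\|_{H^m}\leq Ch^\sigma\|w\|_{H^\sigma},\qquad0\leq\sigma\leq m,\]
which implies the first. Applying this with $\sigma=0$ to $w-v$ and with $\sigma=m$ to $v$, we find
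\begin{equation}\label{best}
\|w-q_h*w\|_{L^2}+h^m\|q_h*w\|_{H^m}\leq C\big(\|w-v\|_{L^2}+h^m\|v\|_{H^m}\big),
\end{equation}
whence 3). For 4), the decomposition $u=(u-\tilde u)+\tilde u$ shows that $\|\widehat{\chi_iu}\|_{L^2(|\xi|>1/h)}\leq CK(h)$. Square this and integrate against $h^{-2s}\,dh/h$.
\end{proof}

Proposition \ref{wf} implies that the derivatives of $\tilde u$ along $E_{u0}$ are comparatively small. Let $\pi$ be the projection onto $E_{u0}$ along $E_s$, and put
\[e'=h^m|\nabla^m\tilde u(\pi\,\cdot,\cdot,\dots,\cdot)|.\]

\begin{lemm}\label{along}
Let $u\in H^\sigma$ with $0\leq\sigma\leq m-1$. For each $\eta>0$ there is $C_\eta$ such that
\[\|e'(\cdot,h)\|_{L^2}\leq\eta K(h)+C_\eta h^{\sigma+1}.\]
\end{lemm}
\begin{proof}
Let $w=\chi_iu$. Since $h^m\|q_h*w\|_{H^{m-1}}=\mc{O}(h^{\sigma+1})$, derivatives of order less than $m$ go into the last term. It is thus enough to bound $h^m\|Y\pl_x^{m-1}(q_h*w)\|_{L^2}$ for small $h$, where $Y$ is a continuous section of $E_{u0}$ in the chart.

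Cover a neighborhood of the support of $w$ by a grid of cubes $Q$, so small that $|Y-Y_Q|<\eta$ on the double cube $2Q$ for some constant vector $Y_Q$. Let $\chi_Q\in C_c^\infty(2Q;[0,1])$ equal $1$ near $Q$. By Proposition \ref{wf}, $\widehat{\chi_Qw}$ decays rapidly in the closed cone $\{|\xi\cdot Y_Q|\geq\eta|\xi|\}$. For small $h$ we have $q_h*w=q_h*(\chi_Qw)$ on $Q$. Replacing $Y$ by $Y_Q$ and using Plancherel's formula, we get
\begin{align*}
h^m\|Y\pl_x^{m-1}(q_h*w)\|_{L^2(Q)}&\leq C\eta\,h^m\|q_h*(\chi_Qw)\|_{H^m}+C_\eta h^m\\
&\leq C\eta\,\|e(\cdot,h)\|_{L^2(2Q)}+C_\eta h^{\sigma+1},
\end{align*}
with $C$ independent of $\eta$. The second line is \eqref{best} for $\chi_Qw$ and $v=\chi_Q\chi_i\tilde u(\cdot,h)$. Now sum the squares, using that the cubes $2Q$ have bounded overlap, and rename $\eta$.
\end{proof}

\section{Regularity and rigidity of the unstable bundle}\label{sec:main}

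\subsection{The two thresholds}
Both thresholds are expressed through the quantity
\begin{equation}\label{Theta}
\Theta_s(t)=\sup_{x\in M}\ \ell_t(x)\,\|d\varphi_t|_{E_s(x)}\|^s\,|\det d\varphi_t(x)|^{-1/2},\qquad t\in\R.
\end{equation}
Let $s_*=\sup\{s\,|\,u\in H^s\}$. Note that $s_*\geq\gamma$.

\begin{prop}\label{critical}
If $s_*<\infty$, then $\inf_{t\in\R}\Theta_{s_*}(t)>0$.
\end{prop}
\begin{proof}
Take $m\geq(s_*+1)^2/\gamma$. Fix $t$ and write $g=\varphi_t$, $G=G_t$. Below, $C$ and $C_1$ are independent of $t$, while $C_t$ and the constants in $\mc{O}(\cdot)$ may depend on it. Choose a smooth function $\kappa$ with $\|dg|_{E_s}\|\leq\kappa\leq2\|dg|_{E_s}\|$. Choose $\eps\in(0,\gamma/2)$ with $\max(\kappa,1/\kappa)^\eps\leq2$, and put $\sigma=s_*-\eps$, so that $u\in H^\sigma$. For $h\leq h_0:=\min(1,1/\sup\kappa)$, we compare $\tilde u$ with
\[v(x,h)=G\big(x,\tilde u(\hat g(x,h))\big),\qquad \hat g(x,h)=(g(x),\kappa(x)h).\]

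\emph{Step 1: the norms.} For $\delta\geq0$, let
\[\|R\|_\delta^2=\int_0^1\!\!\int_Mw_\delta(h)^2|R(x,h)|^2\,dx\,\frac{dh}h,\qquad w_\delta(h)=h^{\eps-s_*}(h+\delta)^{-2\eps}.\]
Functions defined for $h\leq h_0$ are extended by zero. We have $w_\delta(h)\leq2\kappa^{s_*}w_\delta(\kappa h)$. So, for every function $c\geq0$ on $M$, a change of variables gives
\begin{equation}\label{change}
\|c\cdot(R\circ\hat g)\|_\delta\leq2\sup_M\big(c\,\kappa^{s_*}|\det dg|^{-1/2}\big)\,\|R\|_\delta.
\end{equation}
Call $R$ \emph{negligible} if $\|R\|_0<\infty$. Then $\|R\|_\delta$ is bounded uniformly in $\delta$, and $R\circ\hat g$ is negligible too. Since $\sigma+\gamma>s_*+\eps$, any $R$ with $\|R(\cdot,h)\|_{L^2}=\mc{O}(h^{\sigma+\gamma})$ is negligible. By Lemma \ref{moll}, this applies to $h^\gamma e$, and to $h^\gamma\cdot h^k\pl^k\tilde u$ for $k>s_*$.

\emph{Step 2: the chain rule.} We claim that
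\begin{equation}\label{key}
e_h[v(\cdot,h)]\leq C\ell_t\cdot(e\circ\hat g)+C_t\,e'\circ\hat g+R,\qquad R\textrm{ negligible}.
\end{equation}
First, Lemma \ref{graph}, Taylor's formula and part 1) of Lemma \ref{moll} give
\[|u-v|\leq(C_0\ell_t+C_th^\gamma)\,|u-\tilde u|\circ\hat g.\]
Next, for $k\leq m$, the function $h^m\pl_x^kv$ is a sum, with bounded coefficients, of products
\begin{equation}\label{terms}
h^{m-k_1-\dots-k_l}\prod_{i=1}^l(h^{k_i}\pl^{k_i}\tilde u)\circ\hat g,\qquad l\geq0,\quad k_i\geq1,\quad k_1+\dots+k_l\leq k.
\end{equation}
Count the power of $h$ in front as $m-k_1-\dots-k_l$ separate factors. Every factor is then $\mc{O}(h^\gamma)$. If all $k_i\leq s_*$, there are at least $m/(s_*+1)$ factors, so the product is $\mc{O}(h^{s_*+1})$ and is negligible. If some $k_i>s_*$ and there is another factor, the product is negligible by Step 1.

Only the case $l=1$, $k_1=k=m$ remains. There, the $m$-th differential of $\tilde u$ is evaluated on $m$ copies of $d_x\hat g=(dg,h\,d\kappa)$, and $\pl_UG(x,\tilde u\circ\hat g)$ is applied to the result. We may drop $h\,d\kappa$, replace $\tilde u\circ\hat g$ by $u\circ g$ in $\pl_UG$, and pass to covariant derivatives, since each error carries an extra factor $\mc{O}(h^\gamma)$. What is left is bounded by
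\[C\ell_t\,h^m\big|(\nabla^m\tilde u)\circ\hat g\,(dg\,\cdot,\dots,dg\,\cdot)\big|.\]
Write $dg=dg(1-\pi)+\pi\,dg$, where $\|dg(1-\pi)\|\leq C\kappa$. The term containing only $dg(1-\pi)$ is at most $C\ell_t(\kappa h)^m|\nabla^m\tilde u|\circ\hat g\leq C\ell_t\cdot(e\circ\hat g)$. The other terms are at most $C_t\,e'\circ\hat g$. This proves \eqref{key}.

\emph{Step 3: absorption.} Combine part 3) of Lemma \ref{moll} with \eqref{key}, \eqref{change} and Lemma \ref{along}. The range $h_0\leq h\leq1$ contributes a bounded amount, and we obtain
\[\|e\|_\delta\leq\big(C_1\Theta_{s_*}(t)+C_t\eta\big)\|e\|_\delta+C_{t,\eta}\]
for all $\eta>0$, with constants independent of $\delta$. For $\delta>0$ the norm $\|e\|_\delta$ is finite, because $K(h)=\mc{O}(h^{s_*-\eps/2})$. Suppose that $C_1\Theta_{s_*}(t)<1$. Taking $\eta$ small and letting $\delta\to0$, we get $\|e\|_0<\infty$. By part 4) of Lemma \ref{moll}, $u\in H^{s_*+\eps}$, which contradicts the definition of $s_*$. Hence $\Theta_{s_*}(t)\geq1/C_1$.
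\end{proof}

\begin{theo}\label{main}
Let $\varphi_t$ be a smooth Anosov flow on a closed manifold, let $E$ be $E_u$ or $E_{u0}$, and let $s\geq0$.\\
1) One has $\WF(E)\subset E_u^*$.\\
2) If $\Theta_s(t)\to0$ as $t\to-\infty$, then $E\in H^s$.\\
3) If $\Theta_s(t)\to0$ as $t\to+\infty$ and $E\in H^s$, then $E\in C^\infty$.
\end{theo}
\begin{proof}
Part 1) is Proposition \ref{wf}. For $t\ll0$ the quantity $\Theta_s(t)$ increases with $s$. So in 2), $s_*\leq s$ would contradict Proposition \ref{critical}. For $t\gg0$ it decreases with $s$. So in 3), where $s\leq s_*$, the same proposition forces $s_*=\infty$.
\end{proof}

The corresponding statements for $E_s$ follow by reversing time.

\subsection{Dimension 3}
We use the notation of \cite[Theorem 1]{GdP}. The bundles $E_u$ and $E_s$ are spanned by continuous vector fields $U_-$ and $U_+$, and there are continuous functions $r_\pm$ with
\[d\varphi_tU_\mp=\exp\Big(\pm\int_0^tr_\mp\circ\varphi_{t'}\,dt'\Big)\,U_\mp\circ\varphi_t.\]
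The field $U_-$ is normalized as $U_-=H+r_VV+r_XX$ in a smooth frame $(H,V,X)$. Remark \ref{param} applies to $U_-$, and equally to the solution $r=(r_V,r_X)$ of the Riccati equation in \cite{GdP}.

\begin{corr}\label{dim3}
Let $\dim M=3$.\\
1) One has $\WF(U_-)\subset E_u^*$.\\
2) If the flow preserves a smooth volume, then $U_-\in H^s$ for all $s<1$. If it is contact, then $U_-\in H^s$ for all $s<2$.\\
3) If the flow preserves a smooth volume and $U_-\in H^s$ for some $s>2$, then $U_-\in C^\infty$.\\
4) In general, $U_-\in C^\infty$ as soon as $U_-\in H^s$ for an $s>0$ such that, for some $t_0>0$,
\[(s-\tfrac32)\int_0^{t_0}r_+\circ\varphi_t\,dt>\tfrac12\int_0^{t_0}r_-\circ\varphi_t\,dt\quad\textrm{on }M.\]
\end{corr}
\begin{proof}
Part 1) is contained in Theorem \ref{main}. Let $a=\|d\varphi_t|_{E_u}\|$ and $b=\|d\varphi_t|_{E_s}\|$. Up to bounded factors, $|\det d\varphi_t|$ equals $ab$, and the function under the supremum in \eqref{Theta} equals
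\[a^{1/2}b^{s-1/2}\quad\textrm{if }E=E_u\textrm{ and }t\leq0,\qquad\quad a^{1/2}b^{s-3/2}\quad\textrm{in all other cases}.\]
Under the hypothesis of 4), the second expression decays exponentially as $t\to+\infty$, which proves 4). If a smooth volume is preserved, $ab$ is bounded above and below, and the two expressions become $b^{s-1}$ and $b^{s-2}$. This gives 3), the first claim of 2), and $E_{u0}\in H^s$ for $s<2$. For a contact flow $E_u\oplus E_s$ is smooth, and Remark \ref{param} gives the second claim of 2).
\end{proof}

\subsection{Higher dimension}
Let $\nu_u^{\min},\nu_u^{\max}$ be the extreme exponential rates at which $d\varphi_t$ expands the vectors of $E_u$, and $\nu_s^{\min},\nu_s^{\max}$ the extreme rates at which it contracts those of $E_s$. The next statement is \cite[Theorem 2]{GdP}, with the correction announced in the introduction.

\begin{corr}\label{dimd}
Assume that the flow preserves a smooth volume.\\
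1) One has $\WF(E_u)\subset E_u^*$. If $s<(\nu_u^{\min}+\nu_s^{\min})/\nu_s^{\max}$, then $E_{u0}\in H^s$, and also $E_u\in H^s$ provided $E_u\oplus E_s$ is smooth. In all cases, $E_u\in H^s$ for $s<\nu_u^{\min}/\nu_s^{\max}$.\\
2) If $E_u\in H^s$ for some $s>(\nu_u^{\max}+\nu_s^{\max})/\nu_s^{\min}$, then $E_u\in C^\infty$. The same holds for $E_{u0}$.
\end{corr}
\begin{proof}
The Jacobian in \eqref{Theta} is bounded above and below. Put $\nu'=\nu_s^{\min}$ if $E=E_{u0}$ and $\nu'=0$ if $E=E_u$. For $s,t\geq0$ and each $\eps>0$,
\[\Theta_s(-t)\leq C_\eps e^{(s\nu_s^{\max}-\nu_u^{\min}-\nu'+\eps)t},\qquad\Theta_s(t)\leq C_\eps e^{(\nu_u^{\max}+\nu_s^{\max}-s\nu_s^{\min}+\eps)t}.\]
Apply Theorem \ref{main} and Remark \ref{param}.
\end{proof}

\begin{rem}\label{ex1}
The distinction between $E_u$ and $E_{u0}$ in 1) is necessary, because of the well-known effect of time changes on the strong bundle \cite{FH}. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with $Ae_u=\Lambda e_u$ and $\Lambda>1$, and let $\tau(y)=1+\frac14\cos(2\pi y_1)$. Consider $X=\pl_z$ on the quotient of $\mathbb{T}^2\times\R$ by $(y,z)\mapsto(Ay,z-\tau(y))$. This flow preserves $dy\,dz$. Its four rates lie between $\frac45\log\Lambda$ and $\frac43\log\Lambda$, so $(\nu_u^{\min}+\nu_s^{\min})/\nu_s^{\max}\geq\frac65$. The bundle $E_u$ is spanned by $e_u+c(y)\pl_z$, where $\Lambda\,c\circ A=c-d\tau(e_u)$, that is,
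\[c=-\sum_{n\geq1}\Lambda^{-n}\,d\tau(e_u)\circ A^{-n}.\]
This function has Fourier coefficients of size $\Lambda^{-n}$ at the frequencies $\pm A^{-n}(1,0)$, which have size $\Lambda^n$. Hence $E_u\notin H^1$.
\end{rem}

\section{Flows of finite regularity}\label{sec:finite}

The same proof applies when $X$ is not smooth. One adds a fractional integration by parts to Proposition \ref{wf}, and one mollifies the data in Proposition \ref{critical}.

\begin{theo}\label{finite}
Let $X\in C^\beta$, $\beta>1$, generate an Anosov flow, let $E$ be $E_u$ or $E_{u0}$, and let $s\geq0$.\\
1) If $s<\beta-1$, then $\WF_{H^s}(E)\subset E_u^*$.\\
2) If $s<\beta-1$ and $\Theta_s(t)\to0$ as $t\to-\infty$, then $E\in H^s$.\\
3) If $\Theta_s(t)\to0$ as $t\to+\infty$ and $E\in H^s$, then $E\in H^{s'}$ for all $s'<\beta-1$.\\
Corollaries \ref{dim3} and \ref{dimd} hold with the corresponding changes.
\end{theo}
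\begin{proof}
Decreasing $\beta$ slightly, we may assume that $\alpha=\beta-1$ is not an integer. Then $\varphi_t\in C^{1+\alpha}$. The maps $G_t$ of Lemma \ref{graph} and Remark \ref{param} are $C^\alpha$, together with all their $U$-derivatives. As before, $u\in C^\gamma$ for some $0<\gamma<\min(\alpha,1)$.

\emph{Proof of 1).} We follow Proposition \ref{wf}, with $n=\lceil(\log\lambda)^2\rceil$. Call a quantity $C^\alpha$-tame if, for some $C$, its $C^\alpha$ norm is $\mc{O}(n^C)$ on the balls of radius $n^{-C}$ centered on $\Sigma_0$. Then $D$ and $\log J$ are $C^\alpha$-tame. So are $P$ and $Z$, since the lower bounds of Step 3 persist on such balls when $C$ is large. On these balls, $U_j$ stays within $\eps_0$ of the value of $u(x_j)$ at the center, and $\|\pl_UG_{-T}\|\leq\frac34$. Taking differences in \eqref{recursion} gives the same kind of recursion for H\"older seminorms, so $b_0$ is $C^\alpha$-tame too. We can thus integrate by parts $k=\lfloor\alpha\rfloor$ times. The resulting amplitude $b=\mc{L}^kb_0$ is $C^{\alpha-k}$-tame.

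To gain the remaining factor $\lambda^{k-\alpha}$ we use differential forms, which can be mollified in the ambient space and then restricted to $\Sigma$. Let $\Omega$ be the $N$-form obtained by composing the unit volume form of $\ker D$, oriented by $dy$, with $P$. Since $(F,y)$ has Jacobian $1$, we have $J\,dy=\mu\,\Omega$ on $\Sigma$, where $\mu=J(\det DD^*)^{-1/2}$. Both $\Omega$ and $\log\mu$ are $C^\alpha$-tame. The form $\omega=\mu\,b\,\iota_Z\Omega$ satisfies $d\psi\wedge\omega=bJ\,dy$ on $\Sigma$. On balls of radius $n^{-C}$, $C$ large, $\mu$ varies by a bounded factor and $\|\omega\|_{C^{\alpha-k}}=\mc{O}(n^C\mu)$. Let $\omega'$ be obtained by mollifying $\omega$ at scale $1/\lambda$ in each variable. For large $\lambda$, it has compact support in $\Sigma_0$ when restricted to $\Sigma$, and there
\[|\omega-\omega'|+\lambda^{-1}|d\omega'|\leq Cn^C\lambda^{k-\alpha}\mu.\]
Stokes' formula on the $C^1$ manifold $\Sigma$ gives
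\[\langle e^{-i\lambda\psi}b\rangle=\int_\Sigma e^{-i\lambda\psi}\Big(d\psi\wedge(\omega-\omega')+\frac{d\omega'}{i\lambda}\Big)=\langle e^{-i\lambda\psi}b'\rangle,\qquad|b'|\leq Cn^C\lambda^{k-\alpha}.\]

Now take $\psi=\zeta\cdot x$ in a chart, with $\zeta$ in a small ball $B\subset\R^d\setminus\{0\}$, and let $a=\Psi(\cdot,u)$. Using \eqref{push}, push forward to $M$ both $(i\lambda)^{-k}b'$ and the amplitude of the error in \eqref{lifted}. We obtain functions $a_{\lambda,\zeta}$ supported in $M_0$ such that
\[\hat a(\lambda\zeta)=\hat a_{\lambda,\zeta}(\lambda\zeta),\qquad|\pl_\zeta^ja_{\lambda,\zeta}|\leq Cn^C\lambda^{-\alpha}\quad(0\leq j\leq d).\]
Indeed, $\zeta$ enters the amplitudes only through $d\psi$ and $Z$, whose $\zeta$-derivatives are $C^\alpha$-tame. By Sobolev's inequality in $\zeta$ and Plancherel's formula,
\[\int_{\lambda B}|\hat a|^2\,d\xi\leq\int_{\R^d}\sup_{\zeta\in B}|\hat a_{\lambda,\zeta}(\xi)|^2\,d\xi\leq C\sum_{j\leq d}\int_B\|\pl_\zeta^ja_{\lambda,\zeta}\|_{L^2}^2\,d\zeta\leq C(\log\lambda)^C\lambda^{-2\alpha}.\]
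Integrating against $\lambda^{2s}\,d\lambda/\lambda$ proves 1).

\emph{Proof of 2) and 3).} It suffices to prove Proposition \ref{critical} under the assumption $s_*<\alpha$. In its proof, take also $\eps<\alpha-s_*$, so that $\mc{O}(h^\alpha)$ terms are negligible. By 1), Lemma \ref{along} holds with an additional error $C_\eta h^{s'}$ for any $s'<\alpha$, and this is negligible for $s'>s_*+\eps$.

Let $G^h$ and $g^h$ be mollifications of $G$ and $g$ in $x$ at scale $h$, by a kernel with enough vanishing moments; $g^h$ is brought back to $M$ by $p$. Then $g^h-g=\mc{O}(h^{1+\alpha})$, while $dg^h-dg$ and $\pl_U^l(G^h-G)$ are $\mc{O}(h^\alpha)$, and
\begin{equation}\label{coeff}
|\pl_x^j\pl_U^lG^h|+|\pl_x^{j+1}g^h|=\mc{O}(h^{\min(0,\alpha-j)}).
\end{equation}
We use the competitor $v(x,h)=G^h(x,\tilde u(g^h(x),\kappa(x)h))$. Since $\tilde u$ and the $h^k\pl^k\tilde u$ have $x$-derivatives $\mc{O}(h^{-1})$, evaluating them at $\hat g(x,h)$ instead of $(g^h(x),\kappa(x)h)$ costs $\mc{O}(h^\alpha)$. The coefficient of \eqref{terms} now involves factors \eqref{coeff}, whose indices $j$ add up to at most $m-k_1-\dots-k_l$. Either all these $j$ are less than $\alpha$ and the coefficient is bounded as before, or the whole term is $\mc{O}(h^\alpha)$. In $|u-v|$ and in the top order term, replacing $G^h,dg^h$ by $G,dg$ also costs $\mc{O}(h^\alpha)$. So \eqref{key} still holds, and the rest of the proof is unchanged.
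\end{proof}

\begin{rem}\label{ex2}
The exponent $\beta-1$ is optimal, even when a smooth volume is preserved. Let $\beta>1$ be a non-integer, let $W(y_1)=\sum_{k\geq0}2^{-k\beta}\cos(2\pi2^ky_1)\in C^\beta$, and let $0\neq\chi\in C_c^\infty(0,1)$. Take the flow of Remark \ref{ex1} with $\tau=1$, and conjugate it by the diffeomorphism
\[(y_1,y_2,z)\mapsto(y_1,y_2+\chi(z)W(y_1),z),\qquad0\leq z\leq1.\]
The new flow is Anosov and preserves $dy\,dz$, and its generator $\pl_z+\chi'(z)W(y_1)\pl_{y_2}$ is $C^\beta$. Its unstable bundle is spanned by $\pl_{y_1}+(c_0+\chi(z)W'(y_1))\pl_{y_2}$, with $c_0$ constant. This is in $H^s$ exactly when $s<\beta-1$, and its singular directions $\pm dy_1$ do not belong to $E_u^*$.
\end{rem}

\begin{thebibliography}{GBGW21}

\bibitem[BL76]{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Grundlehren Math. Wiss. 223, Springer, 1976.

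\bibitem[DZ19]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[FKS13]{FKS} D. Fisher, B. Kalinin and R. Spatzier, \emph{Global rigidity of higher rank Anosov actions on tori and nilmanifolds}, with an appendix by J. F. Davis, J. Amer. Math. Soc. \textbf{26} (2013), 167--198.

\bibitem[FH03]{FH} P. Foulon and B. Hasselblatt, \emph{Zygmund strong foliations}, Israel J. Math. \textbf{138} (2003), 157--169.

\bibitem[GBGW21]{GBGW} Y. Guedes Bonthonneau, C. Guillarmou and T. Weich, \emph{SRB measures for Anosov actions}, arXiv:2103.12127.

\bibitem[GBL23]{GBL} Y. Guedes Bonthonneau and T. Lefeuvre, \emph{Radial source estimates in H\"older-Zygmund spaces for hyperbolic dynamics}, Ann. H. Lebesgue \textbf{6} (2023), 643--686.

\bibitem[GdP22]{GdP} C. Guillarmou and T. de Poyferr\'e, \emph{A paradifferential approach for hyperbolic dynamical systems and applications}, with an appendix by Y. Guedes Bonthonneau, Tunis. J. Math. \textbf{4} (2022), 673--718; arXiv:2103.15397.

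\bibitem[Has92]{Ha92} B. Hasselblatt, \emph{Bootstrapping regularity of the Anosov splitting}, Proc. Amer. Math. Soc. \textbf{115} (1992), 817--819.

\bibitem[Has94]{Ha94} B. Hasselblatt, \emph{Regularity of the Anosov splitting and of horospheric foliations}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 645--666.

\bibitem[HPS77]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[HK90]{HK} S. Hurder and A. Katok, \emph{Differentiability, rigidity and Godbillon-Vey classes for Anosov flows}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{72} (1990), 5--61.

\bibitem[LP26]{LP} T. Lefeuvre and R. Potrie, \emph{Propagation of regularity along unstable manifolds}, arXiv:2602.14558.

\bibitem[dlL01]{dlL} R. de la Llave, \emph{Remarks on Sobolev regularity in Anosov systems}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1139--1180.

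\bibitem[LMM86]{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic cohomology equation}, Ann. of Math. \textbf{123} (1986), 537--611.

\bibitem[Mal78]{Ma} P. Malliavin, \emph{Stochastic calculus of variation and hypoelliptic operators}, Proc. Internat. Sympos. on Stochastic Differential Equations (Kyoto, 1976), Wiley, 1978, 195--263.

\bibitem[RT05]{RT} J. Rauch and M. Taylor, \emph{Regularity of functions smooth along foliations, and elliptic regularity}, J. Funct. Anal. \textbf{225} (2005), 74--93.

\bibitem[Tar72]{Ta} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. \textbf{9} (1972), 469--489.

\bibitem[Wan13]{Wa} Q. Wang, \emph{Convergence of the least squares shadowing method for computing derivative of ergodic averages}, arXiv:1304.3635.

\end{thebibliography}

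\end{document}
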